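\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\ufp}{ufp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Brouwer's Law for Numerical Integration with Stochastic Rounding}
\author{Claude}
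\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouwer's law (1937) predicts that, after $n$ steps of the numerical integration of an orbit, round-off causes errors growing like $n^{1/2}$ in the energy and like $n^{3/2}$ in the phase. Its derivations, like Henrici's theory of round-off in differential equations, postulate the statistics of the rounding errors. This work proves both laws for floating-point programs run with stochastic rounding (SR), from a fixed initial value and with no statistical hypothesis. We combine two methods: a Doob--Meyer decomposition separates the non-linear error into a martingale and a smaller bias, and an exponential sum estimate determines the variance of the martingale. For unit roundoff $u$ and step size $h$, the action errors of an integrable system divided by $\sqrt n\,u$ converge to a Brownian motion, and the angle errors divided by $n^{3/2}hu$ converge to a linear image of its integral, with explicit covariances. For symplectic methods, the energy error has exact order $\sqrt n\,u$ for $1/h\ll n\ll u^{-2}$ once it exceeds the truncation error, even on chaotic orbits. With compensated summation, the orders of the action and angle errors are multiplied by $h$.
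\end{abstract}

\section{Introduction}

Stochastic rounding (SR) replaces a real number by one of its two floating-point neighbors, drawn so that the expected result is exact~\cite{survey}. Its errors are mean independent~\cite{CHM}. For many algorithms, this turns a worst-case bound in $O(nu)$ into a probabilistic bound in $O(\sqrt n\,u)$; see~\cite{survey26} for the state of the art.

A much older claim of this kind concerns differential equations. In 1937, following Newcomb~\cite{Newcomb}, Brouwer~\cite{Brouwer} argued that round-off in $n$ integration steps of a planetary orbit grows like $n^{3/2}$ in the mean longitude and like $n^{1/2}$ in the other orbital elements. In 1962, Henrici~\cite{Henrici} predicted for general equations a Gaussian error of size $u/\sqrt h$ on bounded time intervals. Brouwer's law is now the benchmark for long-term integrators~\cite{AMM,HMR,RT}.

Previous derivations of these laws rest on a model in which the local errors are independent, centered variables with a prescribed distribution. This includes the analyses of Hairer, McLachlan and Razakarivony~\cite{HMR} for first integrals and of Mosbach and Turner~\cite{MT} for whole trajectories. Equidistribution of rounding errors has been proved in other settings, for instance for generic linear maps, on average over all initial points~\cite[chap.~9]{Gui}. Under SR, upper bounds are known for the linear heat equation~\cite{CG} and for computations with multi-linear errors~\cite{sumprod}; the latter paper ends by raising the case of errors with a drift. To our knowledge, neither Brouwer's law nor Henrici's has been proved for an actual rounding mode. For round-to-nearest (RN), the predicted size of the error can be wrong (Section~\ref{sec:limits}). In this paper, we prove both laws under SR.

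There are two obstacles. The first is non-linearity: the errors in the energy and in the phase are biased, so they are not martingales. El Arar, Sohier, de Oliveira Castro and Petit~\cite{source} met this obstacle for the square of a computed sum. They used a Doob--Meyer decomposition, applied the Azuma--Hoeffding inequality to the martingale part, and bounded the predictable part, which is of second order in $u$. We borrow this idea and apply it to the almost conserved quantities of an integrator.

The second obstacle is that a law, unlike an upper bound, requires the true variance. SR does not prescribe it: it depends on the discarded bits and vanishes when an operation is exact. Our main new step shows that the discarded bits are equidistributed along each single trajectory. In exact arithmetic, this is a statement about exponential sums. It carries over to the computed trajectory because the martingale bound shows that earlier errors move each increment by only $O(\sqrt h)$ units in the last place. The worst-case bound gives $O(1)$ units, which is not enough.

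Section~\ref{sec:not} describes the arithmetic and the integrators. Section~\ref{sec:bias} studies the bias and gives a non-asymptotic bound on the energy error. In Section~\ref{sec:var}, we compute the variance and deduce Henrici's law (Theorem~\ref{thm:henrici}).

We then prove Brouwer's law in Section~\ref{sec:long}, for the energy of general Hamiltonian systems (Theorem~\ref{thm:energy}) and for the actions and angles of integrable systems (Theorem~\ref{thm:brouwer}). Section~\ref{sec:comp} treats compensated summation. Section~\ref{sec:disc} compares the results, evaluates the constants for the Kepler problem, and examines the hypotheses.

\section{Notations and definitions}\label{sec:not}

\subsection{Notations}
The constants $c,C>0$ and those in $O(\cdot)$ may depend on the equation, the program, the functions under study and a compact set containing the trajectory. They do not depend on $u$, $h$ or the number of steps. We write
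\begin{itemize}
\item $\Rightarrow$ for convergence in law, in the Skorokhod space for processes;
\item $O_P(\rho)$ and $o_P(\rho)$ for variables whose quotient by $\rho$ is tight, respectively tends to $0$ in probability;
\item $\langle M\rangle_n=\sum_{k<n}\E[(M_{k+1}-M_k)(M_{k+1}-M_k)^T\mid\F_k]$ for the bracket of a martingale;
\item $\chi(x)=\exp(2\pi\mathrm{i}x)$, and $\{x\}$ for the fractional part of $x$.
\end{itemize}
The function $B(x)=\{x\}(1-\{x\})$ is $1$-periodic and $1$-Lipschitz, and
\begin{equation}\label{eq:fourier}
B(x)=\frac16-\sum_{l\ne0}\frac{\chi(lx)}{2\pi^2l^2}.
\end{equation}

\subsection{Floating-point arithmetic and stochastic rounding}
We use binary floating-point numbers, without overflow or underflow, and $u$ denotes their spacing in $[1,2)$. Let $\ufp(x)=2^{\lfloor\log_2\abs x\rfloor}$ and $\ufp(0)=0$. The spacing at $x$ is then $u\ufp(x)$.

SR leaves floating-point numbers unchanged. If $x^-<x<x^+$ are the neighbors of any other $x$, then $\fl(x)=x^+$ with probability $(x-x^-)/(x^+-x^-)$ and $\fl(x)=x^-$ otherwise. Each rounding uses fresh randomness. Hence, conditionally on all earlier operations, $\varepsilon=\fl(x)-x$ satisfies
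\begin{equation}\label{eq:sr}
\abs\varepsilon\le u\abs x,\qquad \E\varepsilon=0,\qquad
\E\varepsilon^2=u^2\ufp(x)^2\,B\Big(\frac{x}{u\ufp(x)}\Big),
\end{equation}
where the last expression is $0$ for $x=0$.

\subsection{Integrators}\label{sec:int}
Consider $\dot y=f(y)$, $y(0)=y_0$, with $f$ real analytic on an open set $U\subset\mathbb R^d$. A step of the method is a composition of $s$ updates,
\[
\Psi_h=\Psi_h^s\circ\dots\circ\Psi_h^1,\qquad \Psi_h^j(y)=y+h\Phi^j(y,h),
\]
with $\Phi^j$ analytic near $U\times\{0\}$. Put $f^j=\Phi^j(\cdot,0)$. Update $j$ modifies the components in a set $I_j$, and $\Phi_i^j=0$ for $i\notin I_j$. Component $i$ is modified $\nu_i\ge1$ times per step. The method has order $r\ge1$, that is, $\Psi_h$ differs from the exact flow by $O(h^{r+1})$. Runge--Kutta methods have $s=1$, and the St\"ormer--Verlet method has $s=3$.

The step size $h$ and the starting vector $\hy_0=y_0+O(u)$ are deterministic and representable. Each update is executed componentwise as
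\begin{equation}\label{eq:update}
\hv=\fl(h\widehat\Phi^j),\qquad \hy\leftarrow\fl(\hy+\hv).
\end{equation}
Here $\widehat\Phi^j$ is the output of a fixed straight-line program for $\Phi^j(\hy,h)$. Each operation of the program ($+,-,\times,/,\sqrt{\ }$, etc.) is smooth near its exact arguments for $(y,h)$ near $U\times\{0\}$, and is rounded with SR. Constants that are not representable are rounded afresh at each use. We denote by $\hy_n$ the result of $n$ steps and by $\F_n$ the $\sigma$-field of their roundings. The sequence $(\hy_n)$ is a Markov chain.

All limits are taken as $u\to0$, with
\begin{equation}\label{eq:regime}
h/u\to\infty\qquad\text{and}\qquad h\le u^\delta\quad\text{for some fixed }\delta>0.
\end{equation}
Trajectories are followed until they leave a compact subset of $U$. In each limit theorem, the probability that this happens too early will tend to $0$.

\begin{definition}
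A solution $y(t)$ is \emph{regular} if, for each $i$, either $y_i\equiv0$, or $y_i$ is not constant and none of the functions $t\mapsto f_i^j(y(t))$ with $i\in I_j$ is a polynomial.
\end{definition}

Some such condition is needed: for $\dot y=1$, all operations can be exact. For Runge--Kutta and St\"ormer--Verlet methods, $f_i^j$ is a non-zero multiple of $f_i$ when $i\in I_j$. A solution that is bounded for all time is then regular unless one of its coordinates is a non-zero constant.

If $f$ is Hamiltonian with energy $H$, we call the method \emph{symplectic} when it has the following property. For every $\ell$, there is a smooth modified Hamiltonian $\widetilde H(y,h)=H(y)+h^rR(y,h)$, defined for all $y\in U$, whose time-$h$ flow differs from $\Psi_h$ by $O(h^\ell)$ on compact sets. This holds for symplectic (partitioned) Runge--Kutta methods and Hamiltonian splitting methods~\cite[sect.~IX.3, IX.4]{HLW}. It implies
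\begin{equation}\label{eq:modH}
\widetilde H(\Psi_h(y),h)-\widetilde H(y,h)=O(h^\ell).
\end{equation}

\subsection{Martingales}
We use two classical results. All martingales start at $0$.

\begin{lemma}[Maximal Azuma--Hoeffding inequality~\cite{Azuma,Hoeffding}]\label{lem:AH}
Let $M$ be a real martingale with increments bounded by $b$, and let $0<\lambda<1$. Then $\max_{k\le n}\abs{M_k}\le b\sqrt{2n\ln(2/\lambda)}$ with probability at least $1-\lambda$.
\end{lemma}

\begin{lemma}[Central limit theorem {\cite[cor.~3.1]{HH}, \cite[thm~7.1.4]{EK}}]\label{lem:CLT}
Consider a sequence of vector martingales $M$, with increments bounded by constants tending to $0$, and let $N\to\infty$.
\begin{enumerate}
\item If $\langle M\rangle_N$ tends in probability to a constant matrix $V$, then $M_N\Rightarrow\mathcal N(0,V)$.
\item If $\langle M\rangle_{\lfloor tN\rfloor}\to V(t)$ in probability for each $t$, with $V$ continuous and deterministic, then $M_{\lfloor tN\rfloor}$ converges in law to the centered Gaussian process with independent increments and covariance $V(t)$.
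\end{enumerate}
\end{lemma}

\section{Bias analysis}\label{sec:bias}

In this section, $K\subset U$ is compact and $u,h$ are small enough. Condition~\eqref{eq:regime} is not needed.

\subsection{One step}

\begin{lemma}\label{lem:incr}
For a representable input $y\in K$, the increment in~\eqref{eq:update} satisfies
\begin{equation}\label{eq:incr}
\hv-h\Phi^j(y,h)=O(hu),\qquad \E\hv-h\Phi^j(y,h)=O(hu^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_1,\dots,\delta_L$ be the relative errors of the operations that produce $\hv$. By~\eqref{eq:sr}, $\abs{\delta_l}\le u$ and $\E\delta_l=0$. We have $\hv=hF(y,h,\delta_1,\dots,\delta_L)$, where $F$ is smooth and $F(y,h,0)=\Phi^j(y,h)$. Thus $F=\Phi^j+\sum_l\partial_{\delta_l}F(y,h,0)\,\delta_l+O(u^2)$, and the sum has mean zero.
\end{proof}

The program enters the analysis only through~\eqref{eq:incr}. Under~\eqref{eq:regime}, implicit Runge--Kutta methods are therefore covered too: a fixed number $\ell\ge2/\delta$ of fixed-point iterations gives $\Phi^1$ up to $O(h^\ell)=O(u^2)$.

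\begin{lemma}\label{lem:step}
Let $e_n=\hy_{n+1}-\Psi_h(\hy_n)$. Let $\varepsilon^j$ be the vector of errors made in the addition $\fl(\hy+\hv)$ of update $j$ of this step. If $\hy_n\in K$, then
\begin{itemize}
\item $e_n=O(u)$ and $\E[e_n\mid\F_n]=O(hu^2)$;
\item $\E[e_ne_n^T\mid\F_n]=\diag_i\big(\sum_{j:\,i\in I_j}\E[(\varepsilon_i^j)^2\mid\F_n]\big)+O(hu^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Starting from $\hy_n$, let $z_j$ be the exact result of $j$ updates and $z_j+d_j$ the computed one. Then $d_0=0$, $d_s=e_n$, and
\[
d_j=d_{j-1}+h\big(\Phi^j(z_{j-1}+d_{j-1},h)-\Phi^j(z_{j-1},h)\big)+\zeta_j+\varepsilon^j,
\]
where $\zeta_j$ is the error in~\eqref{eq:incr}. By induction, $d_j=\varepsilon^1+\dots+\varepsilon^j+O(hu)=O(u)$. The second term on the right equals $hD_y\Phi^j(z_{j-1},h)d_{j-1}+O(hu^2)$, and $z_{j-1}$ is $\F_n$-measurable. A second induction gives $\E[d_j\mid\F_n]=O(hu^2)$. Finally, distinct $\varepsilon_i^j$ are orthogonal by~\eqref{eq:sr}.
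\end{proof}

\subsection{Doob--Meyer decomposition}
To cover compensated summation as well, we consider any adapted sequence such that, as long as it stays in $K$,
\begin{equation}\label{eq:model}
x_{n+1}=\Psi_h(x_n)+e_n,\qquad e_n=O(\mu),\qquad \E[e_n\mid\F_n]=O(u\mu),
\end{equation}
with $\mu\le u$. By Lemma~\ref{lem:step}, $x_n=\hy_n$ satisfies~\eqref{eq:model} with $\mu=u$. The following lemma extends the decomposition of a squared sum in~\cite{source} to smooth functions of the state.

\begin{lemma}\label{lem:DM}
Let $G(y,h)$ be a vector function, smooth near $K\times\{0\}$, and put $G_0=G(\cdot,0)$. Let $\tau$ be a stopping time with $x_k\in K$ for $k<\tau$. For $n\le\tau$,
\begin{equation}\label{eq:DM}
G(x_n,h)-G(x_0,h)=\sum_{k<n}\big(G(\Psi_h(x_k),h)-G(x_k,h)\big)+M_n+A_n,
\end{equation}
where $M$ is a martingale, $A$ is predictable, and both are constant after $\tau$. Their increments are $O(\mu)$ and $O(u\mu)$ respectively, and for $k<\tau$,
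\begin{equation}\label{eq:bracket}
\langle M\rangle_{k+1}-\langle M\rangle_k=DG_0(x_k)\,\E[e_ke_k^T\mid\F_k]\,DG_0(x_k)^T+O((h+u)\mu^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_k=G(x_{k+1},h)-G(\Psi_h(x_k),h)$ for $k<\tau$, and $\xi_k=0$ otherwise. Then~\eqref{eq:DM} holds with $A_n=\sum_{k<n}\E[\xi_k\mid\F_k]$ and $M_n=\sum_{k<n}\xi_k-A_n$. For $k<\tau$, Taylor's formula at $\Psi_h(x_k)$ gives
\begin{equation}\label{eq:taylor}
\xi_k=D_yG\,e_k+\tfrac12D_y^2G\,(e_k,e_k)+O(\mu^3).
\end{equation}
Hence $\xi_k=O(\mu)$ and $\E[\xi_k\mid\F_k]=O(u\mu)$. Since $D_yG=DG_0(x_k)+O(h)$, we also get $M_{k+1}-M_k=DG_0(x_k)e_k+O((h+u)\mu)$, which yields~\eqref{eq:bracket}.
\end{proof}

\begin{theorem}\label{thm:upper}
Let the method be symplectic and let $K=\{y\in U:\abs{H(y)-H(y_0)}\le c_0\}$ be compact for some $c_0>0$. Fix $\ell$. For every $n$ and $0<\lambda<1$, a sequence~\eqref{eq:model} with $x_0=y_0+O(u)$ satisfies
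\begin{equation}\label{eq:upper}
\max_{k\le n}\abs{H(x_k)-H(x_0)}\le C\Big(h^r+nh^\ell+\mu\sqrt{n\ln(2/\lambda)}+nu\mu\Big)
\end{equation}
with probability at least $1-\lambda$, provided that the right-hand side is at most $c_0/2$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:DM} to $G=\widetilde H$, with $\tau$ the first exit time from $K$. Equation~\eqref{eq:modH} and Lemma~\ref{lem:AH} give the bound for $k\le\min(n,\tau)$, with probability at least $1-\lambda$. On this event, $\tau\le n$ would imply $\abs{H(x_\tau)-H(y_0)}\le c_0/2+O(u)$, hence $x_\tau\in K$, which is impossible.
\end{proof}

\section{Variance analysis}\label{sec:var}

From now on, \eqref{eq:regime} holds. Define
\begin{equation}\label{eq:QS}
Q_k=u^{-2}\,\E[e_ke_k^T\mid\F_k],\qquad S(y)=\frac16\diag_i\big(\nu_i\ufp(y_i)^2\big),
\end{equation}
with $e_k$ as in Lemma~\ref{lem:step}. The matrices $Q_k$ are bounded, but they depend on the last bits of the increments. We show that their time averages are those of $S$.

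\subsection{Exponential sums}
The next lemma is proved by van der Corput's differencing method~\cite[chap.~1]{KN}. We write $\Delta g_k=g_{k+1}-g_k$.

\begin{lemma}\label{lem:weyl}
Let $0\le\alpha<\beta<L$, and let $\gamma$ be real analytic on $[0,L]$ and not a polynomial. Let $(g_k)$ be real sequences, depending on $h$, such that for every $\ell\ge0$, as $h\to0$,
\begin{equation}\label{eq:sample}
h^{-\ell}\Delta^\ell g_k-\gamma^{(\ell)}(kh)\to0\quad\text{uniformly for $kh$ in compact subsets of }[0,L).
\end{equation}
If $\abs\Lambda\to\infty$ and $\Lambda h^b\to0$ for some integer $b\ge1$, then
\[
\mathcal S=h\sum_{\alpha\le kh\le\beta}\chi(\Lambda g_k)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda>0$. Let $D\ge1$ be an integer with $Dh\to0$, and put
\[
\mathcal S_l=h\sum_{\alpha\le kh\le\beta}\chi\big(\Lambda(g_{k+lD}-g_k)\big).
\]
Fix $J\ge1$. Replacing each term of $\mathcal S$ by the average of its shifts by $D,2D,\dots,JD$ changes $\mathcal S$ by $O(JDh)=o(1)$. The Cauchy--Schwarz inequality then gives
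\begin{equation}\label{eq:vdc}
\abs{\mathcal S}^2\le\frac{(\beta-\alpha)^2}{J}+\frac{2(\beta-\alpha)}{J}\sum_{l=1}^J\abs{\mathcal S_l}+o(1).
\end{equation}
We argue by induction on $b$. Passing to subsequences, it suffices to treat two cases. Only the first occurs for $b=1$.

Suppose that $\Lambda h$ is bounded, and take $D=\lceil1/(\Lambda h)\rceil$. Then $Dh\le1/\Lambda+h\to0$, and $\Lambda hD\to\kappa\in[1,\infty)$ along a further subsequence. By~\eqref{eq:sample} with $\ell=1$, we have $\Lambda(g_{k+lD}-g_k)=l\kappa\gamma'(kh)+o(1)$. Therefore $\mathcal S_l\to\int_\alpha^\beta\chi(l\kappa\gamma'(t))\,dt$. Since $\gamma''$ has finitely many zeros, this integral tends to $0$ as $l\to\infty$, by the Riemann--Lebesgue lemma. Letting $h\to0$ and then $J\to\infty$ in~\eqref{eq:vdc} gives $\mathcal S\to0$.

Suppose that $\Lambda h\to\infty$, and take $D=1$. The sequence $(g_{k+l}-g_k)/h$ satisfies~\eqref{eq:sample} for the function $l\gamma'$, which is not a polynomial. The induction hypothesis, with $\Lambda h$ and $b-1$, gives $\mathcal S_l\to0$ for every $l$. We conclude again by~\eqref{eq:vdc}.
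\end{proof}

\subsection{Bounded time intervals}
In this subsection, the deterministic starting points $x_0$ converge, at any rate, to the initial value of a solution $y(t)$ defined on $[0,L]$, and hence on a slightly longer interval. Let $\bar y_k=\Psi_h^k(x_0)$ be the numerical solution in exact arithmetic. It satisfies $\bar y_k-y(kh)\to0$ uniformly.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item If $g(y,h)$ is smooth near $U\times\{0\}$, then $g_k=g(\bar y_k,h)$ satisfies~\eqref{eq:sample} with $\gamma(t)=g(y(t),0)$.
\item For a sequence~\eqref{eq:model} and $kh\le L$, the error $Z_k=x_k-\bar y_k$ satisfies $\norm{Z_k}\le C\mu/h$ and $\E\norm{Z_k}^2\le C\mu^2/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mathcal Dg(y,h)=(g(\Psi_h(y),h)-g(y,h))/h$ extends smoothly to $h=0$, where it equals $f\cdot\nabla g(\cdot,0)$. Thus $h^{-\ell}\Delta^\ell g_k=\mathcal D^\ell g(\bar y_k,h)=\gamma^{(\ell)}(kh)+o(1)$.

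Near the solution, $\Psi_h$ has local Lipschitz constant $1+Ch$, so $\norm{Z_{k+1}}\le(1+Ch)\norm{Z_k}+C\mu$. By induction, $\norm{Z_k}\le C\mu/h=o(1)$, and $x_k$ does stay near the solution. Expanding the square and using~\eqref{eq:model},
\[
\E\norm{Z_{k+1}}^2\le(1+Ch)\E\norm{Z_k}^2+C(\mu/h)u\mu+C\mu^2\le(1+Ch)\E\norm{Z_k}^2+C'\mu^2 .
\]
The last claim follows by summation.
\end{proof}

\begin{theorem}\label{thm:variance}
Let $x_k=\hy_k$. If $y(t)$ is regular, then for every $t\le L$,
\begin{equation}\label{eq:variance}
h\sum_{kh<t}Q_k\longrightarrow\int_0^tS(y(t'))\,dt'\qquad\text{in }L^1.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step}, it suffices to fix $j$ and $i\in I_j$ and to consider the bounded quantities $V_k=u^{-2}\E[(\varepsilon_i^j)^2\mid\F_k]$, where $\varepsilon_i^j$ belongs to step $k$. We must show that $h\sum_{kh<t}V_k\to\frac16\int_0^t\ufp(y_i)^2$.

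By Lemma~\ref{lem:finite}, component $i$ of the input of update $j$, and the exact sum to be rounded, are both $y_i(kh)+o(1)$, uniformly in $k$ and in the roundings. If $y_i\equiv0$, this gives $V_k=o(1)$, as required. Otherwise $y_i$ is analytic and not constant, so the times at which $\abs{y_i}$ is zero or a power of two form a closed countable set. Up to a set of arbitrarily small measure, $[0,t]$ is therefore a finite disjoint union of closed intervals containing no such time. It suffices to treat one of them, say $[\alpha,\beta]$, on which $\ufp(y_i)$ has a constant value $w$.

Let $g(y,h)=\Phi_i^j(\Psi_h^{j-1}\circ\dots\circ\Psi_h^1(y),h)$. The computed input of update $j$ is within $O(u)$ of the exact one obtained from $\hy_k$. By~\eqref{eq:incr},
\[
\hv_i=hg(\hy_k,h)+O(hu)=hg(\bar y_k,h)+O(hu+h\norm{Z_k}).
\]
For small $u$ and $kh\in[\alpha,\beta]$, the number to which $\hv_i$ is added is an integer multiple of $uw$, and the sum has $\ufp$ equal to $w$. Put $\Lambda=h/(uw)$. Since $B$ is periodic and Lipschitz, \eqref{eq:sr} gives
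\begin{equation}\label{eq:phase}
V_k=w^2\,\E\Big[B\Big(\frac{\hv_i}{uw}\Big)\Bigm|\F_k\Big]=w^2B\big(\Lambda g(\bar y_k,h)\big)+O\Big(h+\frac hu\norm{Z_k}\Big).
\end{equation}
By Lemma~\ref{lem:finite}, the remainder is $O(\sqrt h)$ in $L^1$.

The main term is deterministic. By~\eqref{eq:regime}, $\Lambda\to\infty$ and $\Lambda h^b\to0$ for $b>1/\delta$. The function $g(y(t),0)=f_i^j(y(t))$ is analytic and not a polynomial. Lemmas~\ref{lem:finite} and~\ref{lem:weyl}, on an interval slightly longer than $[0,L]$, thus apply to each term of the absolutely convergent series~\eqref{eq:fourier}. We obtain
\[
h\sum_{\alpha\le kh\le\beta}B\big(\Lambda g(\bar y_k,h)\big)\longrightarrow\frac{\beta-\alpha}6 .\qedhere
\]
\end{proof}

Since the $Q_k$ are bounded, approximation by step functions allows us to insert continuous weights in~\eqref{eq:variance}. We can now identify the limit of the global rounding error.

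\begin{theorem}[Henrici's law]\label{thm:henrici}
Let $y(t)$ be regular on $[0,L]$. Under SR,
\[
\frac{\sqrt h}{u}\big(\hy_{\lfloor t/h\rfloor}-\bar y_{\lfloor t/h\rfloor}\big)\Rightarrow Z(t),\qquad 0\le t\le L,
\]
where $dZ=Df(y(t))Z\,dt+S(y(t))^{1/2}\,dW$, $Z(0)=0$, and $W$ is a standard Brownian motion in $\mathbb R^d$.
\end{theorem}

\begin{proof}
Let $P_k=D(\Psi_h^k)(\hy_0)$. Uniformly in $k$, $P_k=P(kh)+o(1)$, where $\dot P=Df(y(t))P$ and $P(0)=I$. Since $D^2\Psi_h=O(h)$,
\[
P_{k+1}^{-1}Z_{k+1}-P_k^{-1}Z_k=P_{k+1}^{-1}e_k+O(h\norm{Z_k}^2).
\]
Consider the martingale $M_n=\sum_{k<n}P_{k+1}^{-1}(e_k-\E[e_k\mid\F_k])$. Lemmas~\ref{lem:step} and~\ref{lem:finite} give
\[
\E\max_{nh\le L}\norm{P_n^{-1}Z_n-M_n}=O(u^2/h)=o(u/\sqrt h).
\]
The martingale $\sqrt h\,M/u$ has increments $O(\sqrt h)$. By Theorem~\ref{thm:variance}, its bracket at index $\lfloor t/h\rfloor$ tends to $\int_0^tP^{-1}S(y)P^{-T}$. By Lemma~\ref{lem:CLT}, the scaled error converges to $P(t)\int_0^tP^{-1}S(y)^{1/2}\,dW=Z(t)$.
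\end{proof}

\noindent\textbf{Comparison with Henrici's model~\cite{Henrici,MT}.}
The model assumes independent errors, uniform on an interval of one unit in the last place. It leads to the same process with $1/12$ in place of $1/6$ in~\eqref{eq:QS}. Under SR, the errors are in general neither independent nor uniform, and the conditional variance of one rounding can lie anywhere between $0$ and $1/4$ of a squared unit. Theorem~\ref{thm:henrici} nevertheless recovers the predicted process, up to a factor $\sqrt2$, for each regular solution.

\subsection{Long time intervals}
Over long times, $\hy_k$ need not stay close to $\bar y_k$. We therefore restart the comparison on blocks of bounded duration. This is possible because Theorem~\ref{thm:variance} has no exceptional starting points near a regular solution.

\begin{lemma}\label{lem:long}
Let $\K\subset U$ be a compact invariant set on which all solutions are regular, and let $X$ be a continuous matrix function near $\K$. Let $0\le\eta\to0$, $Nh\to\infty$, and $\tau=\min\{k:\dist(\hy_k,\K)>\eta\}$. Then
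\begin{equation}\label{eq:long}
\frac1N\max_{n\le\min(N,\tau)}\Big|\sum_{k<n}\Big(\tr\big(X(\hy_k)Q_k\big)-\tr(XS)(\hy_k)\Big)\Big|\longrightarrow0\qquad\text{in }L^1 .
\end{equation}
If $\K$ is a torus carrying a linear flow with rationally independent frequencies, the same holds with $\tr(XS)(\hy_k)$ replaced by the mean of $\tr(XS)$ over the torus.
\end{lemma}

\begin{proof}
Fix $L$. Start the chain from floating-point vectors converging to a point of $\K$, and let $y(t)$ be the solution through that point. Then
\[
h\sum_{kh<L}\tr\big(X(\hy_k)Q_k\big)\qquad\text{and}\qquad h\sum_{kh<L}\tr(XS)(\hy_k)
\]
both tend to $\int_0^L\tr(XS)(y(t))\,dt$ in $L^1$. For the first sum, this is Theorem~\ref{thm:variance}. For the second, it is dominated convergence, since $S$ is continuous at $y(t)$ for almost every $t$.

Every sequence of starting points within $\eta$ of $\K$ has a subsequence converging to a point of $\K$. Hence the difference of the two sums tends to $0$ in $L^1$, uniformly over such starting points. Now cut the sum in~\eqref{eq:long} into blocks of $\lceil L/h\rceil$ steps. By the Markov property, each block that starts before $\tau$ has expected absolute value $o(1/h)$. There are at most $Nh/L$ complete blocks, and an incomplete block contributes $O(L/h)=o(N)$. This proves~\eqref{eq:long}.

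On a torus, each solution spends zero time in the discontinuity set of $S$. By Fubini's theorem, this set has measure zero in the torus, so $\tr(XS)$ is Riemann integrable there. By Weyl's equidistribution theorem, $L^{-1}\int_0^L\tr(XS)(y(t))\,dt$ is within $\epsilon(L)$ of the mean, uniformly in $y(0)$, with $\epsilon(L)\to0$. The same block argument bounds the upper limit of the $L^1$ norm by $\epsilon(L)$, and $L$ is arbitrary.
\end{proof}

\section{Error analysis for long-time integration}\label{sec:long}

\subsection{Energy}
Let $\sigma^2(y)=\nabla H(y)^TS(y)\nabla H(y)$. The following theorem assumes neither integrability nor ergodicity.

\begin{theorem}\label{thm:energy}
In the setting of Theorem~\ref{thm:upper}, suppose that every solution on $\K=\{H=H(y_0)\}$ is regular, and that $\sigma^2$ does not vanish identically along any of them. Let
\[
Nh\to\infty,\qquad Nu^2\to0,\qquad h^r=o(\sqrt N\,u),
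\]
and put $n_*=\min\{n:\sum_{k<n}\sigma^2(\hy_k)\ge N\}$. There is $c>0$, independent of the choice of $N$, such that under SR
\[
\Prob(cN\le n_*\le N/c)\to1\qquad\text{and}\qquad\frac{H(\hy_{n_*})-H(y_0)}{\sqrt N\,u}\Rightarrow\mathcal N(0,1).
\]
Moreover, both $\max_{k\le N}\abs{H(\hy_k)-H(y_0)}/(\sqrt N\,u)$ and its reciprocal are tight.
\end{theorem}

\begin{proof}
We have $\sigma^2\ge\sigma_0^2:=\frac1{24}\sum_iy_i^2(\partial_iH)^2$. The function $\sigma_0^2$ is continuous and has the same zeros as $\sigma^2$. Along each solution in $\K$, it is analytic and not identically zero. By compactness, there is $c>0$ such that $\int_0^1\sigma_0^2(y(t))\,dt\ge3c$ for all these solutions, and $\sigma^2\le1/c$ on $K$.

Take $\ell>3/\delta$, so that $Nh^\ell=o(u)$. By Theorem~\ref{thm:upper}, if $\eta\to0$ slowly enough, the time $\tau$ of Lemma~\ref{lem:long} satisfies $\Prob(\tau>N/c)\to1$. By Lemma~\ref{lem:finite} and compactness, each block of $\lceil1/h\rceil$ steps starting before $\tau$ stays within $o(1)$ of a solution in $\K$. It therefore contributes at least $2c/h$ to $\sum\sigma^2(\hy_k)$. Consequently, $cN\le n_*\le N/c$ whenever $\tau>N/c$ and $u$ is small.

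Apply Lemma~\ref{lem:DM} to $\widetilde H$, with the stopping time $n'=\min(n_*,\tau,\lfloor N/c\rfloor)$. It gives
\[
H(\hy_{n'})-H(y_0)=M_{n'}+O(u+h^r+Nu^2)=M_{n'}+o(\sqrt N\,u).
\]
By~\eqref{eq:bracket} and Lemma~\ref{lem:long},
\[
\frac{\langle M\rangle_{n'}}{Nu^2}=\frac1N\sum_{k<n'}\sigma^2(\hy_k)+o_P(1)=1+o_P(1).
\]
Lemma~\ref{lem:CLT} gives the normal limit. The scaled maximum is tight by~\eqref{eq:upper}. For its reciprocal, use the normal limit with $\lfloor cN\rfloor$ in place of $N$; then $n_*\le N$ with probability tending to $1$.
\end{proof}

For $H=\frac12\norm p^2+V(q)$, we have $\sigma^2>0$ whenever $p\neq0$. The condition on $\sigma^2$ then only excludes equilibria.

\subsection{Actions and angles}
We now assume that a neighborhood of the solution has smooth coordinates $(a,\theta)\in\mathcal B\times\mathbb T^m$, with $\mathcal B$ a ball about $0$ in $\mathbb R^{d-m}$, in which the equation reads
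\[
\dot a=0,\qquad\dot\theta=\omega(a),\qquad y_0=(0,\theta_0).
\]
The components of $\omega_0=\omega(0)$ are assumed rationally independent. We denote the torus $\{a=0\}$ by $\K$, and its normalized measure by $d\theta$. Every solution on $\K$ is dense in it, so all are regular if one is. Angles are lifted to $\mathbb R^m$ along the trajectory.

\begin{hypothesis}\label{hyp}
Let $T=Nh$ and $\rho=\sqrt N\,\mu$. We have $T\to\infty$, $Nu^2\to0$, $u=o(\rho)$, and one of the following holds.
\begin{enumerate}
\item[(i)] $Th^r=o(\rho)$.
\item[(ii)] $h^r=o(\rho)$ and $N\le u^{-2+\delta}$. The system is Hamiltonian, $(a,\theta)$ are canonical action-angle variables, and the method is symplectic. Moreover, $\omega_0$ is Diophantine: for some $c,b>0$, $\abs{l\cdot\omega_0}\ge c\norm l^{-b}$ for all $l\in\mathbb Z^m\setminus\{0\}$.
\end{enumerate}
\end{hypothesis}

In both cases, the condition on $h^r$ says that round-off dominates the truncation error, which is the situation that Brouwer's law describes. In case~(ii), the actions must be modified before we decompose them. We use the classical Birkhoff normal form (compare~\cite[chap.~X]{HLW}), and give the short proof of the version we need.

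\begin{lemma}\label{lem:birkhoff}
In case~(ii), for every $\ell$ there is a smooth function $\widetilde a(y,h)=a(y)+O(h^r)$ near $\K\times\{0\}$ such that
\[
\widetilde a(\Psi_h(y),h)-\widetilde a(y,h)=O\big((\norm{a(y)}+h)^\ell\big).
\]
\end{lemma}

\begin{proof}
Say that a smooth function of $(a,\theta,h)$ has order $k$ if it is $O((\norm a+\abs h)^k)$. Differentiation in $\theta$ preserves the order. Take $\widetilde H$ accurate to $O(h^\ell)$. We construct by induction on $k$ a smooth canonical map $\Theta=\mathrm{id}+O(h^r)$ such that
\[
F:=\widetilde H\circ\Theta=H(a)+h^r\big(\bar F(a,h)+R(a,\theta,h)\big),\qquad R\text{ of order }k .
\]
For $k=0$, take the identity. Given such a map, let $R_k$ be the homogeneous Taylor term of degree $k$ of $R$ in $(a,h)$, and $\bar R_k$ its mean over $\theta$. Since $\omega_0$ is Diophantine, Fourier series give a smooth solution $w$ of $\omega_0\cdot\partial_\theta w=R_k-\bar R_k$, homogeneous of degree $k$. Let $\varphi_t$ be the Hamiltonian flow of $h^rw$, and $[F,w]=\partial_\theta F\cdot\partial_aw-\partial_aF\cdot\partial_\theta w$. Then
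\[
F\circ\varphi_1=F-h^r\omega(a)\cdot\partial_\theta w+h^{2r}[\bar F+R,w]+h^{2r}\int_0^1(1-t)\,[[F,w],w]\circ\varphi_t\,dt .
\]
The brackets have order $k$, because each of their terms contains the $\theta$-derivative of a function of order $k$. Composition with $\varphi_t$ preserves the order. As $r\ge1$ and $\omega(a)-\omega_0=O(\norm a)$, we get $F\circ\varphi_1=H+h^r(\bar F+\bar R_k+R')$ with $R'$ of order $k+1$.

At $k=\ell$, put $\widetilde a=a\circ\Theta^{-1}$. Its derivative along the flow of $\widetilde H$ is $-h^r\partial_\theta R\circ\Theta^{-1}$, which has order $\ell$. In time $h$, this flow changes $a$ by $O(h)$ and differs from $\Psi_h$ by $O(h^\ell)$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $(x_n)$ satisfy~\eqref{eq:model}, with $x_0=y_0+O(u)$, and assume Hypothesis~\ref{hyp}. Let $\tau=\min\{k:\dist(x_k,\K)>\sqrt\rho\}$. Then $\Prob(\tau\le N)\to0$. Moreover, there is a martingale $M$ with increments $O(\mu)$, satisfying~\eqref{eq:bracket} with $G_0=a$, such that uniformly in $n\le N$,
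\[
a(x_n)=M_n+o_P(\rho),\qquad
\theta(x_n)-\theta_0-nh\omega_0=h\,D\omega(0)\sum_{k<n}M_k+o_P(T\rho).
\]
\end{lemma}

\begin{proof}
In case~(i), apply Lemma~\ref{lem:DM} to $G=a$. For $n\le\min(N,\tau)$, the sum in~\eqref{eq:DM} is $O(Th^r)=o(\rho)$. In case~(ii), apply it to $G=\widetilde a$ with $\ell>12/\delta$. Since $\rho\le u^{\delta/2}$, the sum is $O(N(\sqrt\rho+h)^\ell)=o(u)$. In both cases, $A_n=O(Nu\mu)=o(\rho)$ and $u+h^r=o(\rho)$. Hence $a(x_n)=M_n+o(\rho)$ for $n\le\min(N,\tau)$. Lemma~\ref{lem:AH} gives $\max_{n\le N}\norm{M_n}=O_P(\rho)$, whereas $\norm{a(x_\tau)}\ge c\sqrt\rho$. Thus $\Prob(\tau\le N)\to0$.

Lemma~\ref{lem:DM} also applies to the lifted angle, since it involves only derivatives and increments between nearby points. We have $\theta\circ\Psi_h-\theta=h\omega(a)+O(h^{r+1})$. With Lemma~\ref{lem:AH}, this gives
\[
\theta(x_n)-\theta_0-nh\omega_0=h\sum_{k<n}\big(\omega(a(x_k))-\omega_0\big)+O(u+Th^r)+O_P(\rho).
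\]
The last two terms are $o_P(T\rho)$, and $\omega(a(x_k))-\omega_0=D\omega(0)M_k+o_P(\rho)$ uniformly in $k$.
\end{proof}

The main result of this section follows.

\begin{theorem}[Brouwer's law]\label{thm:brouwer}
Suppose that the solution is regular and that Hypothesis~\ref{hyp} holds with $\mu=u$. Put $n=\lfloor tN\rfloor$, $0\le t\le1$. Under SR,
\[
\left(\frac{a(\hy_n)}{N^{1/2}\,u},\ \frac{\theta(\hy_n)-\theta_0-nh\omega_0}{N^{3/2}\,hu}\right)
\Rightarrow\left(W(t),\ D\omega(0)\int_0^tW(t')\,dt'\right),
\]
where $W$ is a Brownian motion with covariance matrix
\[
\Sigma=\int_{\K}Da\;S\;Da^T\,d\theta .
\]
At $t=1$, the two limits have covariances $\Sigma$ and $\frac13D\omega(0)\Sigma D\omega(0)^T$. If no coordinate of the solution vanishes identically, $\Sigma$ is positive definite.
\end{theorem}

\begin{proof}
Let $M$ be given by Lemma~\ref{lem:reduce}. The increments of $M/\rho$ are $O(N^{-1/2})$. By~\eqref{eq:bracket} and Lemma~\ref{lem:long} with $\eta=\sqrt\rho$,
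\[
\rho^{-2}\langle M\rangle_{\lfloor tN\rfloor}=\frac1N\sum_{k<\min(\lfloor tN\rfloor,\tau)}Da(\hy_k)\,Q_k\,Da(\hy_k)^T+o(1)\longrightarrow t\Sigma
\]
in probability. Lemma~\ref{lem:CLT} gives $M_{\lfloor tN\rfloor}/\rho\Rightarrow W(t)$. The joint limit follows from Lemma~\ref{lem:reduce} and the continuity of integration, and $\int_0^1W$ has covariance $\Sigma/3$. Finally, $Da$ has full rank. If no coordinate vanishes identically, $S$ is positive definite on a non-empty open subset of $\K$, so $\Sigma$ is positive definite.
\end{proof}

\section{Compensated summation}\label{sec:comp}

Long-term integrators usually accumulate their increments with Kahan's compensated summation~\cite{Kahan,HMR}. In this section, we show that both exponents of Brouwer's law persist, and that the errors are multiplied by a factor of order $h$. Let $s=1$ and $\Phi=\Phi^1$. With $c_0=0$, and $\hv_n$ computed from $\hy_n$ as before, a step is
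\begin{equation}\label{eq:kahan}
b_n=\fl(\hv_n+c_n),\qquad \hy_{n+1}=\fl(\hy_n+b_n),\qquad c_{n+1}=\fl\big(b_n-\fl(\hy_{n+1}-\hy_n)\big).
\end{equation}
We follow the unrounded sums $x_{n+1}=\hy_n+b_n$, with $x_0=\hy_0$. Here $\F_n$ denotes the $\sigma$-field just before $x_n$ is rounded, $\varepsilon_n=\hy_n-x_n$, and $Q_n'=u^{-2}\E[\varepsilon_n\varepsilon_n^T\mid\F_n]$.

\begin{lemma}\label{lem:comp}
The sequence $(x_n)$ satisfies~\eqref{eq:model} with $\mu=hu$, and in the order of symmetric matrices,
\begin{equation}\label{eq:complower}
\E[e_ne_n^T\mid\F_n]\succeq\mu^2\big(Df(x_n)\,Q_n'\,Df(x_n)^T-o(1)I\big).
\end{equation}
Theorem~\ref{thm:variance} and Lemma~\ref{lem:long} hold with $(x_k,Q_k')$ in place of $(\hy_k,Q_k)$.
\end{lemma}

\begin{proof}
Since $u\le h$, induction gives $c_n=O(u)$ and $b_n=O(h)$. The three roundings in~\eqref{eq:kahan} other than that of $x_{n+1}$ therefore have errors $O(hu)$, with conditional mean zero. Up to these errors, $c_n=-\varepsilon_n$ and $x_{n+1}=x_n+\hv_n$. Using Lemma~\ref{lem:incr} and expanding $\Phi(x_n+\varepsilon_n,h)$, we obtain
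\[
e_n=hD_y\Phi(x_n,h)\,\varepsilon_n+\zeta_n,\qquad \zeta_n=O(hu),\qquad \E[\zeta_n\mid\F_n,\varepsilon_n]=O(hu^2).
\]
This gives~\eqref{eq:model}. In $\E[e_ne_n^T\mid\F_n]$, the cross terms are $O(h^2u^3)$ and $\zeta_n\zeta_n^T\succeq0$, which gives~\eqref{eq:complower}.

The matrix $Q_k'$ is diagonal. In the proof of Theorem~\ref{thm:variance}, equation~\eqref{eq:phase} becomes
\[
(Q_k')_{ii}=w^2B\Big(\frac{x_{k,i}}{uw}\Big)=w^2B(\Lambda\bar y_{k,i})+O(\norm{Z_k}/u),\qquad\Lambda=\frac1{uw}.
\]
By Lemma~\ref{lem:finite} with $\mu=hu$, the remainder is again $O(\sqrt h)$ in $L^1$. Lemma~\ref{lem:weyl} applies to $\gamma=y_i$, which is not a polynomial because $\dot y_i=f_i(y)$ is not. The rest of that proof is unchanged. It holds conditionally on any state of~\eqref{eq:kahan} reached at the start of a block, which is what the proof of Lemma~\ref{lem:long} requires.
\end{proof}

In particular, the energy bound~\eqref{eq:upper} holds for $x_n=\hy_n+O(u)$ with $\mu=hu$.

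\begin{theorem}\label{thm:comp}
Suppose that the solution is regular and that Hypothesis~\ref{hyp} holds with $\mu=hu$. For algorithm~\eqref{eq:kahan} under SR, the pair
\[
\left(\frac{a(\hy_N)}{N^{1/2}\,hu},\ \frac{\theta(\hy_N)-\theta_0-Nh\omega_0}{N^{3/2}\,h^2u}\right)
\]
is tight. Every subsequential limit $(X,Y)$ is centered and square integrable, and
\[
\Cov X\succeq\Sigma',\qquad \Cov Y\succeq\tfrac13D\omega(0)\Sigma'D\omega(0)^T,\qquad
\Sigma'=\int_\K Da\,Df\;S\;Df^TDa^T\,d\theta .
\]
If $(a,\theta)$ are canonical action-angle variables and no coordinate of the solution vanishes identically, $\Sigma'$ is positive definite.
\end{theorem}

\begin{proof}
We have $\hy_N-x_N=O(u)=o(\rho)$. By Lemma~\ref{lem:reduce}, the pair equals, up to $o_P(1)$,
\[
\Big(\rho^{-1}M_N,\ \ \rho^{-1}D\omega(0)\sum_{k=1}^N\Big(1-\frac kN\Big)(M_k-M_{k-1})\Big).
\]
These variables are centered and, by Lemma~\ref{lem:AH}, have uniformly sub-Gaussian tails. They are therefore tight, and their moments pass to subsequential limits. Their covariances are weighted sums of the expectations of~\eqref{eq:bracket}, with weights $1$ and $(1-k/N)^2$. The lower bounds follow from~\eqref{eq:complower}, Lemma~\ref{lem:long} for $Q_k'$, summation by parts, and $\int_0^1(1-t)^2dt=\frac13$.

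For the last claim, let $v^T\Sigma'v=0$ and $G=v\cdot a$. Each solution on $\K$ spends zero time in the coordinate hyperplanes, so $S$ is positive definite almost everywhere on $\K$. Thus $Df^T\nabla G=0$ on $\K$. Differentiating $f\cdot\nabla G=0$ gives $\nabla^2G\,f=-Df^T\nabla G=0$. Hence $\nabla G$ is constant along a dense orbit, and so on $\K$. The Hamiltonian vector field of $G$ is then a constant vector tangent to the compact torus $\K$. It must be zero, which forces $v=0$.
\end{proof}

\section{Error bound analysis}\label{sec:disc}

Table~\ref{tab} compares the orders of magnitude for an integrable system. Its first row is obtained by adding up the local errors in absolute value. The other two rows are exact orders under the non-degeneracy conditions of the theorems, with $D\omega(0)\ne0$ for the angles.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|l|}
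\hline
 & Actions & Angles & Nature of the result\\ \hline
Worst case & $nu$ & $n^2hu$ & upper bound\\ \hline
SR & $n^{1/2}u$ & $n^{3/2}hu$ & limit law (Theorem~\ref{thm:brouwer})\\ \hline
SR, compensated & $n^{1/2}hu$ & $n^{3/2}h^2u$ & upper and lower bounds (Theorem~\ref{thm:comp})\\ \hline
\end{tabular}
\caption{Round-off error after $n$ steps of size $h$.}\label{tab}
\end{table}

\subsection{The Kepler problem}
Brouwer's own example is $H=\frac12\norm p^2-1/\norm q$. Near an elliptic orbit, all solutions are periodic with frequency $\omega=(-2H)^{3/2}$. A transversal disc thus provides coordinates $(a,\theta)$ with $m=1$, $a_1=H-H(y_0)$, and $\theta$ a mean longitude. No coordinate of the orbit is a non-zero constant, so the orbit is regular for Runge--Kutta and St\"ormer--Verlet methods. Let $\bar\sigma^2$ be the time average of $\sigma^2$ over one period.

\begin{corollary}
Consider a regular elliptic Kepler orbit and algorithm~\eqref{eq:update}. Let $T=Nh\to\infty$ and $\rho=\sqrt N\,u\to0$. Suppose either that $Th^r=o(\rho)$, or that the method is symplectic with $h^r=o(\rho)$ and $Th^r\to0$. Under SR,
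\[
\frac{H(\hy_N)-H(y_0)}{N^{1/2}u}\Rightarrow\mathcal N(0,\bar\sigma^2),\qquad
\frac{\theta(\hy_N)-\theta_0-T\omega_0}{N^{3/2}hu}\Rightarrow\mathcal N\big(0,\,6\abs{H(y_0)}\bar\sigma^2\big).
\]
\end{corollary}

\begin{proof}
The first case is Theorem~\ref{thm:brouwer}, since $\frac13(d\omega/dH)^2=6\abs H$. In the second case, stop at distance $(\rho+Th^r)^{1/2}$ from the orbit. Lemmas~\ref{lem:DM} and~\ref{lem:AH} with $G=a$ give $a(\hy_n)=O_P(\rho+Th^r)$ up to that time, so the probability of stopping by step $N$ tends to $0$. Taking $G=\widetilde H$ gives $H(\hy_n)-H(y_0)=M_n+o_P(\rho)$, uniformly in $n\le N$. As $\omega$ depends only on $H$, the angle estimate of Lemma~\ref{lem:reduce} and the proof of Theorem~\ref{thm:brouwer} apply with this scalar martingale.
\end{proof}

The condition $Th^r\to0$ follows from $h^r=o(\rho)$ as long as the size $T\rho$ of the phase error is bounded. For the orbit $q=(\cos t,\sin t)$ and a Runge--Kutta method,
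\[
\bar\sigma^2=\frac4{3\pi}\sum_{k\ge1}4^{-k}\int_{2^{-k}}^{2^{1-k}}\frac{x^2\,dx}{\sqrt{1-x^2}}\approx0.0796 .
\]
The limiting standard deviations are then about $0.28\,N^{1/2}u$ for the energy and $0.49\,N^{3/2}hu$ for the longitude.

\subsection{Role of the hypotheses}\label{sec:limits}

\noindent\textbf{The rounding mode.}
Apply the symplectic Euler method $p\leftarrow p-hq$, $q\leftarrow q+hp$ from $(q,p)=(3/2,0)$, with RN and $u\ll h\ll u^{2/3}$. The solution is regular. Let $n=\lfloor u/(8h^2)\rfloor$, so that $n\to\infty$ and $nh\to0$. By induction on $k\le n$, we have $\abs{\widehat p_k}\le2kh$, the increment of $q$ is smaller than $u/2$ in magnitude, and $\widehat q_k=3/2$. In exact arithmetic, $q_n=\frac32-(\frac34+o(1))(nh)^2$. The rounding error therefore has order at least $(u/h)^2\gg u/\sqrt h$. Even the scale in Theorem~\ref{thm:henrici} fails for RN.

\medskip
\noindent\textbf{The step size.}
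The variance of the addition in~\eqref{eq:update} is $O(u\norm{\hv})=O(uh)$. If $h=o(u)$, this is $o(u^2)$, and Theorem~\ref{thm:variance} fails. The other condition, $h\le u^\delta$, does not restrict Theorems~\ref{thm:brouwer} and~\ref{thm:comp}: after decreasing $\delta$, it follows from Hypothesis~\ref{hyp}.

\medskip
\noindent\textbf{The number of steps.}
By~\eqref{eq:taylor} and Lemma~\ref{lem:step}, the predictable part of $\widetilde H(\hy_n)$ has increments $\frac12u^2\tr(\nabla^2H(\hy_k)Q_k)+o(u^2)$. Take the oscillator above with SR, $H=\frac12(p^2+q^2)$, and an annulus $K$ as in Theorem~\ref{thm:upper}. There, $\frac12\tr(\nabla^2H\,S)\ge H/24\ge c$. Let $\tau$ be the exit time from $K$, and let $N=\lfloor\kappa u^{-2}\rfloor$ with $\kappa>0$ fixed and small. Theorem~\ref{thm:upper} gives $\Prob(\tau>N)\ge\frac12$, and Lemma~\ref{lem:long} with $\K=K$ gives
\[
\E H(\hy_{\min(N,\tau)})-H(y_0)\ge c\kappa/2-o(1).
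\]
The bias is thus no longer negligible against $\sqrt N\,u\approx\sqrt\kappa$. The description of the energy error as a centered random walk ends at $N\approx u^{-2}$.

\section{Conclusion}

The laws of Brouwer and Henrici were obtained from statistical models of round-off. We have proved them for one-step methods run in floating-point arithmetic with SR, with explicit limit distributions. The Doob--Meyer decomposition, which El Arar et al.~\cite{source} introduced in SR analysis to study variance computation, confines the non-linearity to a bias of order $nu^2$. Exponential sums then give the variance of the martingale part, which turns upper bounds into limit laws.

Several questions remain. Our limit theorems come without rates of convergence. For compensated summation, we obtain the exact orders but not the limit law, since the roundings inside the evaluation of $f$ then contribute at leading order. Finally, we do not address whether Brouwer's law holds under RN for most initial values and suitable step sizes.

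\end{document}
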